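\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\MR}{\mathrm{MR}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hull}{\mathrm{hull}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}

\begin{document}

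\title{K-loops of finite Morley rank and translations in sharply 2-transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a connected uniquely $2$-divisible K-loop of finite Morley rank has a definable left multiplication group unless it maps onto a nontrivial abelian group of finite exponent, and that this exception is needed. Hence the conjectural finite Morley rank version of Glauberman's theorem for twisted subgroups implies the version for all such loops. We also prove that strongly minimal K-loops are abelian groups, and we construct sharply $2$-transitive groups of characteristic $0$ in which commuting is not transitive on translations. This answers four questions of Clausen and Tent.
\end{abstract}

\section{Introduction}

It is an open problem whether Frobenius groups of finite Morley rank split, even if they are sharply $2$-transitive (see \cite{tent}). Clausen and Tent \cite{ct} study this problem through the geometry of point reflections, and they observe that a positive answer would follow from an analogue of a theorem of Glauberman. A \emph{twisted subgroup} of a group is a subset $L$ which contains $1$ and is closed under inverses and under $(a,b)\mapsto aba$.

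\begin{conjecture}[Section 8 of \cite{ct}]\label{conj}
A connected group of finite Morley rank which is generated by a definable uniquely $2$-divisible twisted subgroup of Morley degree $1$ is solvable.
\end{conjecture}

We settle neither this conjecture nor the splitting problem. What we do is answer four further questions which \cite{ct} leaves open. Three of them concern the passage from groups to loops, and the fourth concerns the existence of the geometry.

A uniquely $2$-divisible twisted subgroup is a K-loop under $a^{1/2}ba^{1/2}$, and a loop isomorphic to one of this form is said to be \emph{half-embedded} in the ambient group. Every uniquely $2$-divisible K-loop is half-embedded in its left multiplication group. For finite loops that group is finite, and this is how Glauberman reduces loops to groups \cite{glauberman}. For loops of finite Morley rank it is only a countable union of definable sets, and Clausen and Tent ask whether a definable half-embedding always exists. We show that there is just one possible obstruction:

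\begin{theorem}\label{thm:main}
Let $L$ be a connected uniquely $2$-divisible K-loop of finite Morley rank. Suppose that no definable quotient of $L$ is a nontrivial abelian group of finite exponent. Then the left multiplication group of $L$ is definable and connected. In particular, $L$ is definably half-embedded in a group of finite Morley rank.
\end{theorem}

The obstruction does occur, so the question itself has a negative answer:

\begin{theorem}\label{thm:example}
There is a connected uniquely $2$-divisible K-loop of Morley rank $4$ which is not half-embedded in any stable group.
\end{theorem}

However, the obstruction is harmless for solvability. We call a loop \emph{solvable} if it has a finite series of definable subloops, each normal in the next, whose factors are abelian groups.

\begin{corollary}\label{cor:solvable}
Let $L$ be a uniquely $2$-divisible K-loop of finite Morley rank.
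\begin{enumerate}
\item If $L$ is locally finite, then $L$ is solvable.
\item If Conjecture \ref{conj} holds, then $L$ is solvable.
\end{enumerate}
\end{corollary}

In \cite{ct} it is shown that a strongly minimal uniquely $2$-divisible K-loop is an abelian group if it is definably half-embedded, and it is asked whether these assumptions can be dropped. Both can:

\begin{theorem}\label{thm:sm}
Every strongly minimal K-loop is an abelian group. The same holds for every strongly minimal loop whose left inner mappings are automorphisms.
\end{theorem}

On the other hand, a group generated by a strongly minimal uniquely $2$-divisible twisted subgroup need not be abelian (Example \ref{ex:heis}). This answers the remaining question at the end of \cite{ct}.

Finally we turn to sharply $2$-transitive groups, where a \emph{translation} is a product of two distinct involutions. The lines of the geometry in \cite{ct} can be defined when commuting is transitive on translations. This is the case in odd characteristic, in finite Morley rank and characteristic $\neq 2$, and in the non-split examples of Rips and Tent \cite{rips-tent}. Section 3 of \cite{ct} asks whether it can fail in characteristic $0$.

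\begin{theorem}\label{thm:2trans}
Let $N$ be a nontrivial group without involutions. There is a non-split sharply $2$-transitive group of characteristic $0$ in which the centralizer of a translation contains $N$ and commuting is not transitive on translations.
\end{theorem}

The model theory of the reflection spaces used below was developed by Poizat \cite{poizat} and Zamour \cite{zamour}. Connected components and the chain condition go back to their work, and Lemma \ref{lem:congruence} is a variant of the stabilizer argument behind Zilber's indecomposability theorem and Zamour's version of it. The main step towards Theorem \ref{thm:main} is to play the reflections, which are definable automorphisms, against Zilber's theorem on locally finite geometries. The proof of Theorem \ref{thm:2trans} uses HNN extensions over dihedral groups as in \cite{rips-tent} and \cite{andre-tent}. Our inductive conditions concern pairs of involutions only, which leaves the centralizers of translations free.

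\section{Reflection spaces of finite Morley rank}

\begin{definition}[\cite{poizat}]
A \emph{sym\'etron} is a nonempty set $X$ with a binary operation $(x,y)\mapsto s_x(y)$ such that
\begin{enumerate}
\item each $s_x$ is an automorphism with $s_x^2=\mathrm{id}$ and $s_x(x)=x$, and
\item for all $x,y$ there is a unique point $m=m(x,y)$ with $s_m(x)=y$.
\end{enumerate}
A \emph{subspace} is a nonempty subset closed under $s$ and $m$. A \emph{congruence} is an equivalence relation compatible with $s$ and $m$.
\end{definition}

Note that $s_{s_x(y)}=s_xs_ys_x$ and that $x$ is the only fixed point of $s_x$. Hence distinct reflections do not commute. For fixed $z$ the maps $c\mapsto s_c(z)$ and $c\mapsto m(z,c)$ are mutually inverse bijections. The classes of a congruence are subspaces, and the reflections permute them transitively. Two automorphisms agree on a subspace or nowhere. We put
\[ \Gamma(X)=\langle s_xs_y : x,y\in X\rangle .\]

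We refer to \cite{kiechle} for K-loops. A uniquely $2$-divisible K-loop is the same as a sym\'etron with a base point $1$, via
\[ s_x(y)=x^2y^{-1}\quad\text{and}\quad ab=s_{m(1,a)}s_1(b).\]
The left translations $\lambda_a=s_{m(1,a)}s_1$ form a uniquely $2$-divisible twisted subgroup which generates $\Gamma(X)$, and $a\mapsto\lambda_a^2$ is a half-embedding. A congruence of the sym\'etron is a congruence of the loop. If $X$ is finite, then $\Gamma(X)$ and the loop are solvable by Glauberman's work \cite{glauberman} (see also Section 8 of \cite{ct}).

\begin{convention}
Structures may carry extra relations, and definable includes interpretable. Unless stated otherwise we work in a saturated model. A \emph{generic realization} of a global type is a realization of its restriction to a small model $M$ containing all parameters in use.
\end{convention}

\begin{lemma}\label{lem:congruence}
Let $X$ be a sym\'etron of finite Morley rank and let $\calI$ be a family of definable sets covering $X$. Suppose that for $S,T\in\calI$ each of the sets $s_S(T)$ and $m(S,T)$ is contained in a member of $\calI$. Let $k$ be the maximal rank of a member of $\calI$. Then there is a definable congruence such that
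\begin{enumerate}
\item every class has rank $k$ and degree $1$ and is contained in a member of $\calI$;
\item every subspace in $\calI$ of rank $k$ meets only finitely many classes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\calP$ be the set of global types of rank $k$ which contain a member of $\calI$. For $x\in X$ the bijections $s_x$ and $m(x,\cdot)$ map $\calP$ into $\calP$. For $p,q\in\calP$ put
\[ X(p,q)=\{x\in X : s_xp=q\}. \]

\emph{Step 1.} $X(p,q)$ is definable, has rank $k$ and degree $1$, and is contained in a member of $\calI$.

Choose $P\in p$ and $Q\in q$ of rank $k$ and degree $1$ inside members of $\calI$. Then $x\in X(p,q)$ if and only if $s_x(Q)\in p$, which is a definable condition. Moreover, $X(p,q)\subseteq m(P,Q)$. Let $a,b$ be independent generic realizations of $p,q$ and put $c=m(a,b)$. Then $\MR(c/Ma)=k\geq\MR(c/M)$. So $c$ is independent from $a$, and therefore $c\in X(p,q)$.

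Conversely, suppose $c\in X(p,q)$ has rank $k$ over $M$. Let $a$ realize $p$ over $Mc$ and put $b=s_c(a)$. Then $b$ realizes $q$ and $\MR(b/Ma)=\MR(c/Ma)=k$. So $c$ arises as above, and $\tp(c/M)$ is uniquely determined.

\emph{Step 2.} For $r,q\in\calP$ the type $s_cq$ is the same for all generic realizations $c$ of $r$. We denote it by $r*q$.

Indeed, if $b$ realizes $q$ over $Mc$, then $\MR(s_c(b)/Mc)=k\geq\MR(s_c(b)/M)$. Hence $s_cq$ is the nonforking extension of $\tp(s_c(b)/M)$, which does not depend on $c$.

\emph{Step 3.} For every $x\in X$ there is $v\in\calP$ such that $s_xq=v*q$ for all $q\in\calP$.

Fix $t\in\calP$, let $u$ be its image under $m(x,\cdot)$, and put $v=u*t$. If $c$ is a generic realization of $t$, then $e=m(x,c)$ is a generic realization of $u$ and $s_x=s_es_cs_e$. Hence $s_xq=u*(t*(u*q))$. If $e',c'$ are independent generic realizations of $u,t$, then $s_{e'}(c')$ is a generic realization of $v$, and its reflection is $s_{e'}s_{c'}s_{e'}$. Hence also $v*q=u*(t*(u*q))$.

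If $x\in X(p,q)$, then the type $v$ in Step 3 satisfies $v*p=q$, so it is the generic type of $X(p,q)$. Thus the action of $s_x$ on $\calP$ is determined by the image of any single type $p$. Write $x\sim y$ if $s_x$ and $s_y$ act in the same way on $\calP$. This is equivalent to $s_xs_y(P)\in p$, so $\sim$ is definable. Its classes are the sets $X(p,q)$, which proves the first assertion.

The relation is compatible with $s$ because $s_{s_x(y)}=s_xs_ys_x$. Hence, if $v,w$ are the generic types of the classes of $x,y$, then $m(x,y)\in X(v,w)$. So $\sim$ is also compatible with $m$. Finally, let $Y\in\calI$ be a subspace of rank $k$ and let $p$ be one of its finitely many generic types. For $x\in Y$ the type $s_xp$ is again generic in $Y$. This proves the second assertion.
\end{proof}

Taking $\calI=\{X\}$ we see that $X$ has a definable congruence with finitely many classes, each of degree $1$. So $X$ is \emph{connected}, i.e. of degree $1$, if and only if it has no nontrivial finite definable quotient.

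Suppose $Y\subseteq X$ is a definable subspace of the same rank and degree as $X$. Given $x\in X$, let $c$ be generic over $x$. Then $c$ and $s_x(c)$ lie in $Y$, hence so does their midpoint $x$. Therefore definable subspaces satisfy the descending chain condition, and every nonempty set $A$ lies in a smallest definable subspace $\hull(A)$. In a connected sym\'etron, proper definable subspaces have smaller rank.

\section{Half-embedding K-loops}

Let $X$ be a sym\'etron of finite Morley rank. We identify a definable permutation with its canonical parameter and let $S_n$ be the definable set of products of at most $n$ reflections.

\begin{lemma}\label{lem:bounded}
If $X$ is connected and the ranks of the sets $S_n$ are bounded, then $\Gamma(X)$ is definable and connected.
\end{lemma}

\begin{proof}
Choose $n$ such that $S_n$ has maximal rank, and let $p$ be a generic type of $S_n$. Each $s_xp$ is one of the finitely many generic types of $S_{n+1}$. So one of the definable sets $X_q=\{x : s_xp=q\}$ is generic in $X$. It is closed under $s$, because for $x,y\in X_q$ we have $s_xs_ys_xp=s_xs_yq=s_xp=q$. Any $z\in X$ equals $s_c(s_c(z))$, where $c$ and $s_c(z)$ are generic. Hence $X_q=X$.

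Thus $\Gamma(X)$ stabilizes $p$, and so it is contained in $S_nS_n^{-1}=S_{2n}$. Therefore the group generated by all reflections is the definable set $S_{2n+1}$. The subgroup $\Gamma(X)$ has index at most $2$, and each of its cosets is a countable union of definable sets. So it is definable. As it stabilizes a generic type, it is connected.
\end{proof}

We will use the following form of Zilber's theorem on locally finite geometries.

\begin{proposition}[Chapter 2 of \cite{pillay}]\label{prop:zilber}
Let $D$ be a strongly minimal set in a structure $X$, defined over a finite set $F$, such that $X\subseteq\acl(D\cup F)$. Suppose that $\acl(A)\cap D$ is finite for every finite set $A$. Then $D$ is locally modular and $X$ is one-based over $F$: the canonical base of a stationary type over a set containing $F$ is algebraic over $F$ and any realization of the type.
\end{proposition}

\begin{proposition}\label{prop:simple}
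Suppose $X$ is infinite and every definable congruence with infinite classes has only one class. Then $\Gamma(X)$ is definable.
\end{proposition}

\begin{proof}
The hypothesis passes to the reduct $(X,s)$, which again has finite Morley rank. We work in this reduct, so that products of reflections are automorphisms of the whole structure. By hypothesis $X$ is connected. So by Lemma \ref{lem:bounded} it suffices to bound the rank of $\gamma\in\bigcup_n S_n$ over a fixed finite set.

Assume first that $\acl(F)\cap X$ is infinite for some finite set $F\subseteq X$. The subspaces $\hull(\acl(F)\cap X)$, for $F$ finite and nonempty, form a directed family covering $X$. Lemma \ref{lem:congruence} yields a congruence with infinite classes, each contained in one of these subspaces. Hence $X=\hull(E)$, where $E=\acl(F)\cap X$ for some finite $F$. Two definable automorphisms which agree on $E$ are equal, so $\gamma\in\dcl(E\cup\gamma E)$. Since $\gamma$ is an automorphism, $\gamma E\subseteq\acl(\gamma F)$. Therefore $\gamma\in\acl(F\cup\gamma F)$ and $\MR(\gamma/F)\leq\MR(X^{|F|})$.

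Now assume that $\acl(F)\cap X$ is finite for all finite $F$. Choose a strongly minimal set $D\subseteq X$. Apply Lemma \ref{lem:congruence} to the family of all definable sets which are contained in $\dcl(D\cup F)$ for some finite $F$. The resulting classes are infinite, so $X\subseteq\dcl(D\cup F)$ for some finite $F$. We may assume that $D$ is defined over $F$. By Proposition \ref{prop:zilber}, $X$ is one-based over $F$.

Let $a$ be generic over $F$ and $\gamma$. Two definable automorphisms which agree generically are equal. So $\gamma$ is definable over the canonical base of $\tp(a,\gamma a/F,\gamma)$. Hence $\gamma\in\acl(F,a,\gamma a)$ and $\MR(\gamma/F)\leq\MR(X^2)$.
\end{proof}

The next two lemmas hold in any model.

\begin{lemma}\label{lem:abelian}
If $\Gamma=\Gamma(X)$ is definable and $\Gamma'\neq\Gamma$, then the loop $X$ has a definable quotient which is a nontrivial uniquely $2$-divisible abelian group.
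\end{lemma}

\begin{proof}
The group $\Gamma'$ is definable. Put $\varphi(x)=s_xs_1\Gamma'$. Then
\[ \varphi(s_x(y))=\varphi(x)^2\varphi(y)^{-1}. \]
So $\varphi(X)$ is closed under inverses, every element of $\varphi(X)$ has a square root in $\varphi(X)$, and $\varphi(ab)=\varphi(m(1,a))^2\varphi(b)=\varphi(a)\varphi(b)$. Thus $\varphi$ is a loop homomorphism onto the $2$-divisible group $\Gamma/\Gamma'$. It remains to exclude involutions.

Let $\sigma=s_xs_1$ and let $C$ be the smallest definable subgroup containing $\sigma$. It is abelian and inverted by $s_1$. Every element of $C$ has the form $c^2$ or $c^2\sigma$, so all elements of $Cs_1$ are reflections. As distinct reflections do not commute, $C$ contains no involution. Hence $C$ is $2$-divisible, and $\sigma\Gamma'$ cannot have order $2$.
\end{proof}

\begin{lemma}\label{lem:locfin}
If $X$ is locally finite and $\Gamma(X)$ is definable, then $\Gamma(X)$ is solvable.
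\end{lemma}

\begin{proof}
By the chain condition there is a finite set $F\subseteq X$ with trivial pointwise stabilizer in $\Gamma(X)$. A finitely generated subgroup of $\Gamma(X)$ lies in $\langle s_xs_y : x,y\in Y\rangle$ for some finite subspace $Y\supseteq F$. This group acts faithfully on $Y$, so it is finite and solvable by Glauberman's theorem. A periodic locally solvable group with the chain condition on centralizers is solvable \cite{bh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A definable abelian quotient of a given exponent in an elementary extension yields one in $L$. Moreover, bounded generation of $\Gamma(L)$ by the elements $s_xs_y$ is a first-order property. So we may assume that $L$ is saturated.

If $L=\hull(F)$ for a finite set $F$, then a product of reflections is determined by its values on $F$, and we are done by Lemma \ref{lem:bounded}. Suppose not, and apply Lemma \ref{lem:congruence} to the family of hulls of finite sets. The classes of the resulting congruence are proper. So the quotient $\bar L$ is nontrivial, and hence infinite because $L$ is connected. Every finite subset of $L$ lies in a member of maximal rank, which meets only finitely many classes. Therefore $\bar L$ is locally finite.

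Among the infinite definable quotients of the sym\'etron $\bar L$ choose one of least rank, say $Y$. A definable congruence on $Y$ with infinite proper classes would give an infinite quotient of smaller rank. So $\Gamma(Y)$ is definable by Proposition \ref{prop:simple}, and it is solvable by Lemma \ref{lem:locfin}. By Lemma \ref{lem:abelian}, $Y$ has a nontrivial definable abelian quotient. This group is periodic, so it has finite exponent by saturation. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:solvable}]
We use induction on the rank, without assuming saturation. Since finite uniquely $2$-divisible K-loops are solvable, we may assume that $L$ is infinite and connected. It suffices to find a nontrivial definable quotient which is a uniquely $2$-divisible abelian group, because the kernel is then a subspace of smaller rank.

The proof of Theorem \ref{thm:main} either provides such a quotient or shows that $\Gamma(L)$ is definable and connected. In the second case $\Gamma(L)$ is solvable, by Lemma \ref{lem:locfin} in the first part of the corollary and by Conjecture \ref{conj} in the second. Now Lemma \ref{lem:abelian} applies.
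\end{proof}

\section{Strongly minimal K-loops}

In a K-loop the left inner mappings $\lambda_{ab}^{-1}\lambda_a\lambda_b$ are automorphisms \cite{kiechle}. In any loop they generate the stabilizer of $1$ in the left multiplication group. So it suffices to prove the second statement of Theorem \ref{thm:sm}. We use Hrushovski's description of groups acting on strongly minimal sets.

\begin{proposition}[Theorem 11.98 of \cite{bn}]\label{prop:hrushovski}
Let $N$ be a connected group of finite Morley rank acting definably, faithfully and transitively on a strongly minimal set. Then $N$ is abelian and regular, or there is an algebraically closed field $K$ such that the action is that of $\AGL_1(K)$ on $K$ or that of $\mathrm{PGL}_2(K)$ on the projective line.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sm}]
We may assume that $L$ is a saturated pure loop. Let $\Gamma$ be its left multiplication group and let $S_n$ be the set of products of at most $n$ left translations and their inverses. Every element of $\Gamma$ has the form $\lambda_a\delta$, where $\delta$ is a definable automorphism. An infinite definable subloop is cofinite and hence equal to $L$. So two definable automorphisms which agree on an infinite set are equal.

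If $\acl(F)\cap L$ is infinite for some finite $F$, then $\delta\in\acl(F\cup\delta F)$ as in the proof of Proposition \ref{prop:simple}. Otherwise $L$ is one-based by Proposition \ref{prop:zilber}, and $\delta\in\acl(a,\delta a)$ for generic $a$. In both cases the ranks of the sets $S_n$ are bounded.

Let $p$ be a generic type of a set $S_n$ of maximal rank $r$. Its stabilizer in $\Gamma$ lies in $S_{2n}$ and is definable. It has rank $r$, since it contains $gh^{-1}$ for independent generic realizations $g,h$ of $p$. Let $N$ be the connected component of this stabilizer. For $\gamma\in\Gamma$ the set $NN^\gamma$ has rank at most $r$, so $N^\gamma=N$. Thus $N$ is normal in $\Gamma$.

The set $S_1$ meets only finitely many cosets of $N$, since $S_1N$ has rank $r$. So there is $c\in L$ such that $\lambda_c^{-1}\lambda_a\in N$ for all but finitely many $a$. In particular, $N$ is infinite. It has one cofinite orbit and fixes the remaining points. The set of fixed points is $\Gamma$-invariant, hence empty. So Proposition \ref{prop:hrushovski} applies to $N$.

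For $a\neq c$ the element $\lambda_c^{-1}\lambda_a$ has no fixed point. This rules out $\mathrm{PGL}_2(K)$. In the other two cases the fixed point free elements of $N$, together with $1$, form a regular abelian group $A$ which is normal in $\Gamma$. Identify $L$ with $(A,+)$ so that $1$ corresponds to $0$. Then
\[ \lambda_a(x)=a+\delta_a(x) \]
for definable automorphisms $\delta_a$ of $A$, and $\delta_a=\delta_c$ for all but finitely many $a$.

Fix $b\in L$. For all but finitely many $a$ we have $b+\delta_b(x)\neq a+\delta_c(x)$ for all $x$. Hence the endomorphism $\delta_b-\delta_c$ has finite image. As $A$ is connected, $\delta_b=\delta_c$. So all the $\delta_b$ are equal, and the one belonging to the neutral element is the identity. Therefore $L=A$.
\end{proof}

\section{Two examples}

By Section 8 of \cite{ct}, a connected group of finite Morley rank generated by a strongly minimal uniquely $2$-divisible twisted subgroup is nilpotent of class at most $2$. This bound is attained.

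\begin{example}\label{ex:heis}
Let $K$ be an algebraically closed field of odd characteristic $p$ and let $G=K\times K$ with
\[ (x,z)(x',z')=(x+x',\,z+z'+xx'^p-x^px'). \]
We have $(x,0)(y,0)(x,0)=(2x+y,0)$. So $L=K\times\{0\}$ is a strongly minimal uniquely $2$-divisible twisted subgroup. The commutator of $(1,0)$ and $(y,0)$ is $(0,2(y^p-y))$. Hence $G=\langle L\rangle$, and $G$ is connected and not abelian.
\end{example}

For Theorem \ref{thm:example} we use the fusion of two fields over their additive group, due to Baudisch, Martin-Pizarro and Ziegler.

\begin{proposition}[\cite{bmz}]\label{prop:fusion}
For every prime $p$ there is a strongly minimal structure $V$ carrying two algebraically closed fields $K_1=(V,+,\cdot_1)$ and $K_2=(V,+,\cdot_2)$ of characteristic $p$ with the following property. For every elementary submodel $M$ and every finite tuple $\bar a$,
\[ \MR(\bar a/M)\leq\tr_1(\bar a/M)+\tr_2(\bar a/M)-\dim(\bar a/M), \]
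where $\tr_i$ is the transcendence degree in $K_i$ and $\dim$ is the $\mathbb{F}_p$-dimension.
\end{proposition}

View $K_1$ and $K_2$ as subrings of $E=\mathrm{End}(V,+)$ and let $R\subseteq E$ be the additive span of $K_1K_2$.

\begin{lemma}\label{lem:vanish}
For every finite set $F\subseteq V$ some nonzero $\rho\in R$ vanishes on $F$.
\end{lemma}

\begin{proof}
Put $n=|F|+1$ and let $y_1,\dots,y_n,z_1,\dots,z_n$ be independent generic elements over $M$. Let $\bar a$ consist of these elements and the $n^2$ products $y_i\cdot_2z_j$. Over $M$ this tuple has $\MR=\tr_2=2n$ and $\dim=2n+n^2$. So $\tr_1(\bar a/M)=2n+n^2$, and the matrix $(y_i\cdot_2z_j)$ is invertible over $K_1$. Hence the operators $y_1,\dots,y_n\in K_2$ are left linearly independent over $K_1$. Since $n>|F|$, a nontrivial linear combination of them vanishes on $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
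Let $p\geq5$. Consider the group $U$ of upper unitriangular $4\times4$ matrices whose entries above the diagonal lie in $V$ in the last column and in $E$ elsewhere. It has exponent $p$, and $\exp$ and $\log$ are defined on it. Let $\theta$ be conjugation by $\mathrm{diag}(1,-1,1,-1)$ and put
\[ L=\{\exp(xE_{12}+yE_{23}+zE_{34}+wE_{14}) : x\in K_1,\ y\in K_2,\ z,w\in V\}. \]
This is the set of elements inverted by $\theta$ whose entries in positions $(1,2)$ and $(2,3)$ lie in $K_1$ and $K_2$. So $L$ is a uniquely $2$-divisible twisted subgroup. In the loop product $a^{1/2}ba^{1/2}$ the coordinates $x,y,z$ add. The coordinates $w$ add up to an $\mathbb{F}_p$-linear combination of terms of the form $x\cdot_1(y\cdot_2z)$. Thus the loop is definable in $V$, with universe $V^4$.

The left multiplication group of $L$ is the image of $\langle L\rangle$ under the action $g\mapsto\gamma g(\gamma^\theta)^{-1}$. Taking commutators of elements $1+xE_{12}$ and $1+yE_{23}$ we see that $\langle L\rangle$ contains $1+\rho E_{13}$ for all $\rho\in R$. This element is fixed by $\theta$ and acts by
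\[ (x,y,z,w)\mapsto(x,y,z,w+\rho(z)). \]
By Lemma \ref{lem:vanish}, every finite subset of $L$ is fixed pointwise by a nontrivial element of the left multiplication group.

Suppose $L$ is half-embedded in a stable group $G$. Then every element of the left multiplication group is the restriction to $L$ of a map $g\mapsto\gamma g\gamma'^{-1}$ with $(\gamma,\gamma')\in G\times G$. By stability, the pointwise stabilizer of $L$ in $G\times G$ equals that of a finite subset of $L$. This is a contradiction.
\end{proof}

\section{Sharply 2-transitive groups of characteristic 0}

In this section a \emph{pair} is an ordered pair of distinct involutions, and \emph{dihedral} means infinite dihedral. We refer to \cite{serre} for groups acting on trees.

\begin{definition}\label{def:admissible}
Let $G$ be a group with a distinguished conjugacy class of pairs, called \emph{standard}. We call $G$ \emph{admissible} if the following conditions hold:
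\begin{enumerate}
\item[(a)] Every pair generates a dihedral group and has trivial centralizer.
\item[(b)] In every dihedral subgroup either all pairs are standard or none is.
\item[(c)] Among the dihedral subgroups containing a given non-standard pair there is one which contains all the others.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:admissible}
\begin{enumerate}
\item If $G$ satisfies (a), then no involution centralizes a translation.
\item If $G$ is admissible and $D$ is the largest dihedral subgroup containing a non-standard pair, then $D$ is the largest dihedral subgroup containing any of its pairs, and $N_G(D)=D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the involution $k$ centralizes $\sigma=ij$. Then $k\neq i$, so $k^i\neq k$. Now $\sigma$ centralizes the pair $(k,k^i)$, contradicting (a).

The first claim about $D$ follows from (b) and (c). Write $D=\langle i,j\rangle$ and let $g$ normalize $D$. After multiplying by an element of $D$ we may assume that $g$ either centralizes or swaps $i$ and $j$. In the first case $g=1$. In the second case $g^2=1$, and $\langle i,g\rangle$ is a dihedral group properly containing $D$, which is impossible.
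\end{proof}

\begin{proposition}\label{prop:hnn}
Let $G$ be admissible and let $D$ be the largest dihedral subgroup containing some non-standard pair. Let $\varphi\colon D\to D_0$ be an isomorphism onto a group generated by a standard pair, and put
\[ G^*=\langle G,t \mid t^{-1}dt=\varphi(d) \text{ for } d\in D\rangle. \]
Then $G^*$ is admissible with respect to the conjugates of the standard pairs of $G$. If a pair of $G$ is non-standard in $G^*$, then all dihedral subgroups of $G^*$ containing it lie in $G$.
\end{proposition}

\begin{proof}
Orient the Bass--Serre tree so that each edge group is a conjugate of $D$ in the initial vertex group and a conjugate of $D_0$ in the terminal one. Each vertex group is a copy of $G$ and has its own standard pairs. A pair is standard in $G^*$ if and only if it is standard at some vertex which it fixes.

Suppose a pair fixes an edge leaving the vertex $v$. Then it is non-standard at $v$. So it fixes no edge entering $v$, and by Lemma \ref{lem:admissible} it fixes no other edge leaving $v$. Consequently:
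\begin{itemize}
\item[$(*)$] If a pair has a fixed vertex, then its fixed tree is a single vertex or a star whose edges all point to its centre. In the second case the pair is standard at the centre.
\end{itemize}

We first prove (a). If a pair has a fixed vertex, then by $(*)$ its centralizer lies in a vertex group containing the pair, and (a) is inherited from $G$. Otherwise the pair $(k,l)$ has disjoint fixed trees. Then $kl$ is hyperbolic and so has infinite order. An element $g\neq1$ centralizing the pair fixes the bridge between the two trees pointwise. Let $v$ be the end of the bridge fixed by $k$. Then $g$ lies in an edge group at $v$ which does not contain $k$. So $g$ is a translation or an involution different from $k$ in the vertex group at $v$, and it commutes with $k$. Both cases are impossible in $G$.

Next let $C$ be a dihedral group containing a pair with a fixed vertex. Then the translations of $C$ are elliptic, so $C$ fixes a vertex $v$. Suppose the pair is standard in $G^*$. If it is standard at $v$, then so are all pairs of $C$. Otherwise it fixes an edge leaving $v$. Then $C$ lies in the corresponding edge group, so all its pairs are standard at the terminal vertex. This proves (b). If the pair is non-standard in $G^*$, then $v$ is its only fixed vertex by $(*)$. This proves (c) for such pairs, as well as the last assertion.

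It remains to prove (c) for a pair $(k,l)$ such that $kl$ is hyperbolic. Every dihedral group containing the pair preserves the axis $\ell$ of $kl$, and $k$ reflects $\ell$. Let $P$ be the pointwise stabilizer of $\ell$. If $P$ contained an involution $u$, then the pair $(u,u^k)$ would fix $\ell$, contrary to $(*)$. As $P$ lies in an edge group, it is therefore trivial or generated by a translation. Every involution preserving $\ell$ reflects $\ell$, and it inverts $P$ by Lemma \ref{lem:admissible}.

Let $W$ be generated by the products $kk'$, where $k'$ is an involution preserving $\ell$. Then $W$ centralizes $P$ and $W/(W\cap P)$ is infinite cyclic. So $W$ is free abelian of rank at most $2$, and it is inverted by $k$. The dihedral groups containing $(k,l)$ are the groups $\langle k,\rho\rangle$, where $\rho\in W$ and $kl\in\langle\rho\rangle$. Among these there is a largest one.
\end{proof}

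\begin{theorem}\label{thm:embedding}
Let $B$ be a group in which every pair generates a dihedral group, has trivial centralizer, and lies in a largest dihedral subgroup. Then $B$ embeds in a sharply $2$-transitive group of characteristic $0$.
\end{theorem}

\begin{proof}
Let $G_0=\AGL_1(\bbQ)*B$. All pairs of $\AGL_1(\bbQ)$ are conjugate, and we take their class to be the standard one. A pair with a fixed vertex in the Bass--Serre tree fixes only that vertex. So its centralizer, and all dihedral groups containing it, lie in the vertex group. For any other pair the centralizer fixes an edge and is trivial, and the stabilizer of the axis is the largest dihedral group containing the pair. Thus $G_0$ is admissible.

Proposition \ref{prop:hnn} makes any given pair standard. By its last assertion, the union of a chain of such extensions is again admissible. Iterating, we obtain an admissible group $G\geq G_0$ in which all pairs are standard. By (a), $G$ acts sharply $2$-transitively on its involutions. Each involution has a fixed point and translations have infinite order, so the characteristic is $0$.
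\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2trans}]
Let $Q=N*\langle i\rangle$, where $i$ is an involution. Put $B=\bbZ\rtimes Q$, where $i$ inverts $\bbZ$ and $N$ centralizes it. The involutions of $B$ are the elements $(n,k)$ with $k$ conjugate to $i$ in $Q$. Since $k$ has centralizer $\langle k\rangle$ in $Q$, the centralizer of $(n,k)$ in $B$ has order $2$. So pairs have trivial centralizer.

Consider a pair $(n,k),(n',k')$. If $k=k'$, then it generates a dihedral group, and every dihedral group containing it lies in $\bbZ\rtimes\langle k\rangle$. If $k\neq k'$, then $kk'$ is hyperbolic in the free product $Q$. Every dihedral group containing the pair lies in the preimage of the stabilizer of the axis. This preimage has the form $\bbZ^2\rtimes\bbZ/2$, with the involution acting by inversion. In both cases there is a largest dihedral group containing the pair. So by Theorem \ref{thm:embedding}, $B$ embeds in a sharply $2$-transitive group $G$ of characteristic $0$.

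A generator $\sigma$ of $\bbZ$ is a translation, and it is centralized by $N$. Take $g\in N\setminus\{1\}$. The translations $ii^g$ and $ii^{g^{-1}}$ commute with $\sigma$. They do not commute with each other, by the normal form in $Q$. So commuting is not transitive on translations. In a split sharply $2$-transitive group all translations commute (see Section 3 of \cite{ct}), so $G$ does not split.
\end{proof}

\section{Further remarks}

By Corollary \ref{cor:solvable}, nothing is lost by stating Conjecture \ref{conj} for twisted subgroups rather than for loops: a non-solvable uniquely $2$-divisible K-loop of finite Morley rank would interpret a counterexample to it. The groups of Theorem \ref{thm:2trans} do not have finite Morley rank, since they violate a condition which holds in that setting. They show that the geometry of \cite{ct} needs some finiteness assumption in characteristic $0$.

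Unique $2$-divisibility is used throughout Sections 2 and 3, but not in Section 4. This suggests the following question.

\begin{question}
Let $L$ be an infinite K-loop of finite Morley rank with no infinite proper definable normal subloop. Is the left multiplication group of $L$ definable?
\end{question}

\begin{thebibliography}{99}

\bibitem{andre-tent} S. Andr\'e and K. Tent, Simple sharply 2-transitive groups, \emph{Trans. Amer. Math. Soc.} 376 (2023).

\bibitem{bmz} A. Baudisch, A. Martin-Pizarro and M. Ziegler, Fusion over a vector space, \emph{J. Math. Log.} 6 (2006), 141--162.

\bibitem{bn} A. Borovik and A. Nesin, \emph{Groups of finite Morley rank}, Oxford Logic Guides 26, Oxford University Press, 1994.

\bibitem{bh} R. M. Bryant and B. Hartley, Periodic locally soluble groups with the minimal condition on centralizers, \emph{J. Algebra} 61 (1979), 328--334.

\bibitem{ct} T. Clausen and K. Tent, Mock hyperbolic reflection spaces and Frobenius groups of finite Morley rank, \emph{Model Theory} 2 (2023), no.~2; arXiv:2104.10096.

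\bibitem{glauberman} G. Glauberman, On loops of odd order, \emph{J. Algebra} 1 (1964), 374--396; II, \emph{J. Algebra} 8 (1968), 393--414.

\bibitem{kiechle} H. Kiechle, \emph{Theory of K-loops}, Lecture Notes in Mathematics 1778, Springer, 2002.

\bibitem{pillay} A. Pillay, \emph{Geometric stability theory}, Oxford Logic Guides 32, Oxford University Press, 1996.

\bibitem{poizat} B. Poizat, Sym\'etries et transvexions, principalement dans les groupes de rang de Morley fini sans involutions, \emph{J. Symb. Log.} 86 (2021).

\bibitem{rips-tent} E. Rips and K. Tent, Sharply 2-transitive groups of characteristic 0, \emph{J. Reine Angew. Math.} 750 (2019), 227--238.

\bibitem{serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{tent} K. Tent, From the Cherlin--Zilber Conjecture via sharply 2-transitive groups to the Burnside problem, arXiv:2606.18207.

\bibitem{zamour} S. Zamour, Sym\'etrons et K-boucles $\omega$-stables, preprint.

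\end{thebibliography}

\end{document}
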